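\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ph}{\overline\Phi}
\newcommand{\nub}{\overline\nu}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Cram\'er moderate deviations for square integrable martingales:\\ the exact order of the error, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the relative error of the normal approximation to the tail $\PP(X_n>x)$ of a martingale, assuming no moments beyond the second. The bounds are expressed through a conditional Lindeberg modulus and a conditional right tail of the differences. For every $x\ge0$ they give, up to constant factors, the worst error in each direction over the corresponding class of martingales. This yields a necessary and sufficient condition for uniform equivalence to the normal tail. Under the one-sided Sakhanenko condition of Fan, Grama and Liu, the term $x^{2+\rho}\eps^\rho$ of their upper bound is reduced to $x^3\eps$, and their lower bound holds without exponential moments. Applications to semi-exponential tails, to polynomial moments and to random conditional variances are given.
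\end{abstract}

\section{Introduction}

Write $\Ph=1-\Phi$ for the standard normal tail. For i.i.d.\ random variables $\eta_i$ with mean $0$, variance $1$ and an exponential moment, the theorem of Cram\'er \cite{C38} gives
\[
\ln\frac{\PP(\eta_1+\dots+\eta_n>x\sqrt n)}{\Ph(x)}=O\Big(\frac{1+x^3}{\sqrt n}\Big),\qquad 0\le x=o(\sqrt n).
\]
Heavier tails shorten the range of validity in a way that is well understood; see A.~V.~Nagaev \cite{N69}, S.~V.~Nagaev \cite{N79} and Petrov \cite{P75}.

For martingales with bounded differences, such expansions are due to Ra\v ckauskas \cite{R95} and Grama and Haeusler \cite{GH00}, among others. Fan, Grama and Liu replaced boundedness first by a conditional Bernstein condition \cite{FGL13}, and then by a one-sided condition \cite{FGL20}. To state the latter result, let $X_n=\xi_1+\dots+\xi_n$ be a martingale with conditional variance $\langle X\rangle_n$. Suppose that $|\langle X\rangle_n-1|\le\delta^2$ and that, for some $\rho\in(0,1]$ and $\eps\in(0,\frac12]$,
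\begin{equation}\label{sak}
\EE\big[|\xi_i|^{2+\rho}e^{\xi_i^+/\eps}\,\big|\,\FF_{i-1}\big]\le\eps^\rho\,\EE[\xi_i^2|\FF_{i-1}],\qquad 1\le i\le n.
\end{equation}
The main theorem of \cite{FGL20} states that, for some $\alpha>0$ and all $0\le x\le\alpha/\eps$,
\begin{equation}\label{fgl}
\Big|\ln\frac{\PP(X_n>x)}{\Ph(x)}\Big|\le c_{\alpha,\rho}\Big(x^{2+\rho}\eps^\rho+x^2\delta^2+(1+x)(\widetilde\eps+\delta)\Big),
\end{equation}
where $\widetilde\eps=\eps^\rho$ if $\rho<1$ and $\widetilde\eps=\eps|\ln\eps|$ if $\rho=1$.

Fan and Shao \cite{FS24} later allowed $\langle X\rangle_n-1$ to have exponential tails, under Bernstein's condition. Fang, Koike and Su \cite{FKS26} obtained a multivariate version for bounded differences. Without exponential moments, Grama \cite{G97} proved equivalence to the normal tail in a range governed by averaged moments. For the absolute error, exact rates go back to Bolthausen \cite{B82}; see also \cite{EO07,M13,F19} and, for worst-case rates in high dimension, Su and Sun \cite{SS26}.

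In this paper we remove the moment hypotheses and determine the order of the worst relative error. Theorem \ref{th1} bounds $\ln(\PP(X_n>x)/\Ph(x))$ from above and from below for arbitrary square integrable differences. Theorem \ref{th2} shows that both bounds are attained up to constants, at every $x$ and for every compatible choice of the parameters. The two directions turn out to have different orders. In particular, under (\ref{sak}) the upper half of (\ref{fgl}) holds with $x^3\eps$ in place of $x^{2+\rho}\eps^\rho$, whatever the value of $\rho$.

Our bounds are not proved through the conjugate measure. We apply Lindeberg's method to the martingale killed at its first jump above $1/(1+x)$, and we dominate the larger jumps by a compound Poisson variable. Several ingredients are borrowed. The recursion in Lemma \ref{lemBE} is a weighted form of that of Bolthausen \cite{B82}, run on the clock of the conditional variance as in \cite{GH00,EO07,F19}. Test functions with a convex second derivative, which avoid the loss of a factor $x$ in exponential bounds, are used in the manner of Bentkus \cite{Be04} and Pinelis \cite{P06}. Treating large jumps separately is classical \cite{N79}. Examples that change their behaviour near the level $x$ originate in \cite{B82}; see also \cite{M13}.

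Section \ref{s2} contains the main results and Section \ref{s3} their applications. Section \ref{s4} collects the lemmas, and the remaining proofs occupy Sections \ref{s5}--\ref{s7}.

The letter $c$ stands for a positive absolute constant that may change from line to line. Numbered constants are fixed, and other subscripts indicate dependence on parameters. We write $\NN$ for a standard normal variable independent of everything else, $\varphi$ for its density, and $\mathsf e_z$ for the unit mass at $z$.

\section{Main results}\label{s2}

Let $(\xi_i,\FF_i)_{1\le i\le n}$ be square integrable martingale differences; $\FF_0$ need not be trivial. Denote by $\EE_{i-1}$ and $\PP_{i-1}$ conditioning on $\FF_{i-1}$, and put
\[
X_k=\sum_{i\le k}\xi_i,\qquad \sigma_i^2=\EE_{i-1}\xi_i^2,\qquad V_k=\langle X\rangle_k=\sum_{i\le k}\sigma_i^2 .
\]
A \emph{modulus} is a nonincreasing function $\omega:(0,\infty)\to(0,1]$ such that $s\omega(s)$ is nondecreasing. Let $\omega$ be a modulus, let $\nu$ be a measure on $(0,\infty)$ with finite tail $\nub(z)=\nu((z,\infty))$, and let $\delta\in[0,\frac12]$. We consider the following conditions, each understood almost surely.
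\begin{description}
\item[(B1)] $\EE_{i-1}[\xi_i^2\min\{1,|\xi_i|/s\}]\le\omega(s)\,\sigma_i^2$ for all $s>0$ and all $i$.
\item[(B2)] $\PP_{i-1}(\xi_i>z)\le\nub(z)\,\sigma_i^2$ for all $z>0$ and all $i$.
\item[(B3)] $|V_n-1|\le\delta^2$.
\end{description}
Conditions (B1) and (B2) exclude no martingale, since they always hold with $\omega\equiv1$ and $\nub(z)=z^{-2}$. Their role is to measure the size of the differences. Condition (B3) is relaxed in Corollary \ref{corvar}.

For $x\ge0$ set $\lambda=1+x$ and $h=1/\lambda$. Let $J$ be a compound Poisson variable whose L\'evy measure $\nu_h$ is the restriction of $\nu$ to $(h,\infty)$. Define
\[
A=\lambda\int_0^h\omega(s)\,ds,\qquad B=\lambda^2\omega(h),\qquad
\kappa=\int\min\{1,\lambda z\}^3\,\nu(dz),\qquad H=\frac{\PP(\NN+J>x)}{\Ph(x)},
\]
and
\[
R_+=A+\kappa+\ln H+\lambda\delta+\lambda^2\delta^2,\qquad R_-=A+B+\lambda\delta+\lambda^2\delta^2 .
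\]
With $w(z)=\Ph(x-z)/\Ph(x)$, we have the convenient estimates (see Section \ref{s4})
\begin{equation}\label{easy}
\omega(h)\le A\le\omega(h)\ln\frac e{\omega(h)}\le1,\qquad 0\le\ln H\le\int(w-1)\,d\nu_h .
\end{equation}

\begin{theorem}\label{th1}
There are absolute constants $c,c_0>0$ with the following properties.
\begin{itemize}
\item[\emph{[i]}] Assume (B1), (B2) and (B3). Then for all $x\ge0$,
\begin{equation}\label{up}
\ln\frac{\PP(X_n>x)}{\Ph(x)}\le c\,R_+ .
\end{equation}
This remains true if $\kappa$ is replaced by $B+\nub(h)$.
\item[\emph{[ii]}] Assume (B1) and (B3). Then for all $x\ge0$ such that $\omega(h)\le c_0$,
\begin{equation}\label{low}
\ln\frac{\PP(X_n>x)}{\Ph(x)}\ge-c\,R_- .
\end{equation}
\end{itemize}
\end{theorem}

Let $\mathcal M(\omega,\nu,\delta)$ be the class of all martingales, of any finite length, that satisfy (B1)--(B3). For the bounds to be attained, (B1) and (B2) should be void below some scale $\eps$, and $\nu$ should not permit jumps that $\omega$ forbids. We express this as follows.
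\begin{description}
\item[(C)] There are $\eps>0$ and $K\ge1$ such that $\omega(\eps)=1$, $\nub(z)=z^{-2}$ for $z<\eps$, and
\[
\int_{[\eps,\infty)}z^2\min\{1,z/s\}\,\nu(dz)\le K\omega(s)\qquad\text{for all }s>0.
\]
\end{description}

\begin{theorem}\label{th2}
Assume (C) and write $\mathcal M=\mathcal M(\omega,\nu,\delta)$. Then for all $x\ge0$,
\begin{gather}
c_K^{-1}R_+\le\sup_{X\in\mathcal M}\ln\frac{\PP(X_n>x)}{\Ph(x)}\le c\,R_+,\label{optup}\\
c^{-1}R_-\le\min\Big\{\lambda^2,\ -\inf_{X\in\mathcal M}\ln\frac{\PP(X_n>x)}{\Ph(x)}\Big\}\le c\,R_- .\label{optlow}
\end{gather}
\end{theorem}

By (\ref{optlow}), outside the range $\omega(h)\le c_0$ the worst error is at least of order $\lambda^2$, which is the order of $|\ln\Ph(x)|$ itself. The minimum with $\lambda^2$ is needed, because $\PP(X_n>x)$ can vanish for large $x$. The theorem determines orders of magnitude only; we do not identify the best constants.

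\begin{corollary}\label{corcrit}
Let $\omega,\nu,\delta$ and $x\ge0$ depend on a parameter, and assume (C) with a fixed $K$. Then $\PP(X_n>x)/\Ph(x)\to1$ uniformly over $\mathcal M(\omega,\nu,\delta)$ if and only if
\[
\lambda^2\omega(1/\lambda)\to0,\qquad\lambda\delta\to0\qquad\text{and}\qquad\int_{(1/\lambda,\infty)}\Ph(x-z)\,\nu(dz)=o\big(\Ph(x)\big).
\]
\end{corollary}

\section{Applications}\label{s3}

In this section $\eps\in(0,\frac12]$ and $\rho\in(0,1]$. Put $r_\rho(t)=t^\rho$ for $\rho<1$ and $r_1(t)=t(1+|\ln t|)$, and let
\[
Q_+=\lambda^3\eps+r_\rho(\lambda\eps)+\lambda\delta+\lambda^2\delta^2,\qquad
Q_-=\lambda^{2+\rho}\eps^\rho+r_\rho(\lambda\eps)+\lambda\delta+\lambda^2\delta^2 .
\]

\subsection{The one-sided Sakhanenko condition}

\begin{corollary}\label{corsak}
Assume (B3). There is $\alpha_\rho>0$ such that, whenever $\lambda\eps\le\alpha_\rho$:
\begin{itemize}
\item[\emph{[i]}] condition (\ref{sak}) implies $\ln(\PP(X_n>x)/\Ph(x))\le c_\rho Q_+$;
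\item[\emph{[ii]}] the weaker condition $\EE_{i-1}|\xi_i|^{2+\rho}\le\eps^\rho\sigma_i^2$ implies $\ln(\PP(X_n>x)/\Ph(x))\ge-c_\rho Q_-$.
\end{itemize}
\end{corollary}

For $\eps\le\alpha_\rho/2$ this contains (\ref{fgl}), and for $\rho<1$ it is strictly stronger. For instance, let $\delta=0$ and $\eps\to0$. Part [i] gives $\PP(X_n>x)\le(1+o(1))\Ph(x)$ for $x=o(\eps^{-1/3})$, whereas (\ref{fgl}) needs $x=o(\eps^{-\rho/(2+\rho)})$. The term $\lambda^{2+\rho}\eps^\rho$ cannot be dropped from the lower bound, since the martingales with negative jumps of Section \ref{s62} satisfy (\ref{sak}) when $\omega(s)=\min\{1,(\eps/s)^\rho\}$.

\subsection{Semi-exponential tails and polynomial moments}

\begin{corollary}\label{corlin}
Assume (B3). Let $\gamma,\theta\in(0,1)$ and $L\ge1$, and suppose that for all $i$,
\[
\EE_{i-1}|\xi_i|^{2+\rho}\le L\eps^\rho\sigma_i^2,\qquad
\PP_{i-1}(\xi_i>z)\le L\eps^{-2}e^{-(z/\eps)^\gamma}\sigma_i^2\quad(z\ge\eps).
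\]
Put $x_\gamma=(2-\gamma)(2-2\gamma)^{(\gamma-1)/(2-\gamma)}$. Then $\ln(\PP(X_n>x)/\Ph(x))\le c_{\rho,\gamma,\theta,L}\,Q_+$ for all $0\le x\le\theta\,x_\gamma\,\eps^{-\gamma/(2-\gamma)}$.
\end{corollary}

The number $x_\gamma$ is the threshold at which the Gaussian regime ends for i.i.d.\ sums with such tails \cite{N69}. Thus the range for martingales is the same as for independent summands, including the constant.

\begin{corollary}\label{corpol}
Assume (B3) and $\EE_{i-1}|\xi_i|^p\le\eps^{p-2}\sigma_i^2$ for some $p>2$ and all $i$. Let $\rho=\min\{1,p-2\}$. Then for $\lambda\eps\le\alpha_\rho$,
\[
\Big|\ln\frac{\PP(X_n>x)}{\Ph(x)}\Big|\le c_p\Big(Q_-+\frac{\eps^{p-2}}{\lambda^p\,\Ph(x)}\Big).
\]
\end{corollary}

If $\eps$ and $\delta$ are $O(n^{-1/2})$, the ratio therefore tends to $1$ uniformly for $x^2\le(p-2)\ln n+(p-1)\ln\ln n-b_n$, where $b_n\to\infty$ arbitrarily slowly.

\subsection{Random conditional variance}

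\begin{corollary}\label{corvar}
\emph{[i]} Suppose that (B1)--(B3) hold outside an event of probability $q$. Then $\PP(X_n>x)\le\Ph(x)e^{cR_+}+q$ for all $x\ge0$, and $\PP(X_n>x)\ge\Ph(x)e^{-cR_-}-q$ if $\omega(h)\le c_0$.

\emph{[ii]} Assume (\ref{sak}) and $\PP(|V_n-1|>t)\le L\exp\{-(t/\zeta)^\beta\}$ for all $t>0$, where $L,\beta>0$ and $\zeta\in(0,1)$. Put $d^2=\zeta(\lambda^2+|\ln\zeta|)^{1/\beta}$. There is $\alpha>0$ such that, if $\max\{\lambda\eps,d\}\le\alpha$, both bounds of Corollary \ref{corsak} hold with $d$ in place of $\delta$. Here $\alpha$ and the constants depend only on $\rho,\beta,L$.
\end{corollary}

Take $\beta=1$ and $\zeta=\delta_n^2$. Under Bernstein's condition, which implies (\ref{sak}) with $\rho=1$, the contribution of the variance in Fan and Shao \cite[Theorem 2.2 and Remark 2.1]{FS24} is $x^3\delta_n+\lambda\delta_n|\ln\delta_n|$. Corollary \ref{corvar} reduces it to
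\[
\lambda^2\delta_n+\lambda^4\delta_n^2+\lambda\delta_n\sqrt{|\ln\delta_n|}.
\]
The restriction $x=o(\delta_n^{-1/3})$ for equivalence to the normal tail thus becomes $x=o(\delta_n^{-1/2})$.

\begin{remark}
The arXiv version of \cite{FS24} states its bound also under the weaker hypothesis $\beta=2$, $\zeta=\delta_n$. In that form it cannot hold at $x=0$. Indeed, Section \ref{s64} gives martingales with arbitrarily small steps and $|V_n-1|\le\delta_n$ for which the error is at least $c\sqrt{\delta_n}$.
\end{remark}

\section{Preliminary lemmas}\label{s4}

We use regular conditional distributions of the $\xi_k$, for which (B1) and (B2) hold almost surely for all $s$ and $z$ at once.

The hazard rate $\varphi/\Ph$ is increasing on $\mathbf R$, and
\begin{equation}\label{haz}
\max\{t,c(1+t)\}\le\varphi(t)/\Ph(t)\le1+t,\qquad t\ge0.
\end{equation}
Hence $\ln w$ is concave and vanishes at $0$, and for $z,z'\ge0$,
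\begin{equation}\label{sub}
w(z+z')\le w(z)w(z'),\qquad e^{xz-z^2/2}\le w(z)\le e^{\lambda z}.
\end{equation}
Since $H=\EE w(J)$, the first inequality gives the bound for $\ln H$ in (\ref{easy}). The bounds for $A$ follow from $\omega(h)\le\omega(s)\le\min\{1,h\omega(h)/s\}$ for $s\le h$.

\begin{lemma}\label{lemel}
Under (B1), $\min\{1,\sigma_k/s\}\le3\omega(s)$ and $\PP_{k-1}(|\xi_k|>s)\le s^{-2}\omega(s)\sigma_k^2$ for all $s>0$. In particular, $\sigma_k\le3h\omega(h)$ if $\omega(h)\le\frac14$.
\end{lemma}

\begin{proof}
Since $\EE_{k-1}[\xi_k^2;|\xi_k|>\sigma_k/2]\ge\frac34\sigma_k^2$, the left side of (B1) is at least $\frac38\min\{1,\sigma_k/s\}\sigma_k^2$. The second claim is Markov's inequality.
\end{proof}

Put $f_r(y)=\EE f(y+\sqrt r\NN)$ and
\[
S_k=\{\xi_i\le h\text{ for all }i\le k\},\qquad \tau_t=\max\{k\le n:V_k\le t\}.
\]
As $V$ is predictable, $\tau_t$ is a stopping time. The error in one step of Lindeberg's method is
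\[
\Delta_kf(y)=\EE_{k-1}[f(y+\xi_k);\xi_k\le h]-f_{\sigma_k^2}(y)=\EE_{k-1}\mathcal Rf(y,\xi_k)-\mathcal Gf(y,\sigma_k^2),
\]
where
\[
\mathcal Rf(y,u)=f(y+u)\one_{\{u\le h\}}-f(y)-uf'(y)-\tfrac12u^2f''(y),\qquad
\mathcal Gf(y,r)=f_r(y)-f(y)-\tfrac12rf''(y).
\]
For smooth $f$ we have $\mathcal Gf(y,r)=\frac14\int_0^r(r-t)f_t^{(4)}(y)\,dt$. If $\tau$ is a stopping time with $V_\tau\le T$, telescoping gives
\begin{equation}\label{lind}
\EE[f_{T-V_\tau}(X_\tau);S_\tau]-f_T(0)=\EE\sum_{k\le\tau}\one_{S_{k-1}}\Delta_kf_{T-V_k}(X_{k-1}).
\end{equation}
We shall write such sums as integrals by means of
\begin{equation}\label{clock}
\sigma_k^2=\int\one_{\{V_{k-1}\le t<V_k\}}\,dt,\qquad \tau_t=k-1\ \text{ for }t\in[V_{k-1},V_k).
\end{equation}

Let $\kappa'$ be any number such that, for all $k$,
\begin{equation}\label{kap}
\EE_{k-1}[(\lambda\xi_k)^3;0<\xi_k\le h]\le\kappa'\sigma_k^2 .
\end{equation}
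One may take $\kappa'=B$ under (B1), and $\kappa'=\kappa$ under (B2). Define $F(t)=e^{3t}$ for $t\le0$ and $F(t)=\sum_{j=0}^3(3t)^j/j!$ for $t\ge0$.

\begin{lemma}\label{lemcv}
Let $g(y)=F(\theta(y-z))$, where $0<\theta\le\lambda$ and $z\in\mathbf R$. Then $g_r(y)$ is nondecreasing in $r$ and in $y$, and
\begin{equation}\label{cv1}
\EE_{k-1}[g_r(y+\xi_k);\xi_k\le h]\le e^{c_1\kappa'\sigma_k^2}g_{r+\sigma_k^2}(y).
\end{equation}
Consequently, for every stopping time $\tau$ with $V_\tau\le t$,
\begin{equation}\label{cv2}
\EE[g(X_\tau);S_\tau]\le\EE[g_{t-V_\tau}(X_\tau);S_\tau]\le e^{c_1\kappa't}g_t(0).
\end{equation}
If moreover $z\ge0$ and $\theta=1+z$, then for all real $b$,
\begin{equation}\label{cv3}
g_t(b)\le c\,\Ph(z)\,e^{\theta b}\times
\begin{cases}e^{-\theta^2(1-t)/4},&0\le t\le1,\\ e^{\theta^2(t-1)/2},&t\ge1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le F^{(j)}\le3^jF$ for $j\le3$, and $F'''=27\min\{1,e^{3t}\}$ is nondecreasing. So $f=g_r$ satisfies $0\le f^{(j)}\le(3\lambda)^jf$ for $j\le 3$, and both $f$ and $f''$ are convex. This gives the monotonicity, and also $\mathcal Gf\ge0$. Further, $\mathcal Rf(y,u)\le0$ for $u\le0$ and for $u>h$, while $\mathcal Rf(y,u)\le c(\lambda u)^3f(y)$ for $0<u\le h$. With (\ref{kap}) and $f\le f_{\sigma_k^2}$ this proves (\ref{cv1}). Optional stopping gives (\ref{cv2}).

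The function $\chi(t)=e^{-t}F(t)$ is bounded and integrable. A Gaussian change of variables gives
\[
g_t(b)=e^{\theta(b-z)+\theta^2t/2}\,\EE\chi\big(\theta(b-z+\theta t+\sqrt t\NN)\big)
\le c\,\varphi(z)e^{\theta b+\theta^2(t-1)/2}\min\{1,(\theta\sqrt t)^{-1}\}.
\]
Now use $\varphi(z)\le\theta\Ph(z)$ and, when $t<\frac12$, the bound $\theta\le ce^{\theta^2(1-t)/4}$.
\end{proof}

\begin{lemma}\label{lemsm}
Assume (B1) and $\omega(h)\le\frac14$. Let $g>0$ be nondecreasing, with $g(y+u)\le e^{14\lambda u}g(y)$ for $u\ge0$. Suppose that $|f^{(j)}|\le M\lambda^jg$ for $0\le j\le4$. Then
\[
|f_r-f|\le cM\lambda^2r\,g\quad(0\le r\le h^2),\qquad|\Delta_kf_r|\le cMB\sigma_k^2\,g_r\quad(r\ge0).
\]
\end{lemma}

\begin{proof}
The hypotheses pass from $(f,g)$ to $(f_r,g_r)$, and $g_t\le cg$ for $t\le h^2$. The first claim follows from $\partial_tf_t=\frac12f_t''$. For the second we may take $r=0$. By Lemma \ref{lemel}, $|\mathcal Gf(y,\sigma_k^2)|\le cM\lambda^4\sigma_k^4g(y)\le cMB\sigma_k^2g(y)$. Moreover,
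\[
|\mathcal Rf(y,u)|\le cM\lambda^2u^2\min\{1,\lambda|u|\}\,g(y).
\]
For $|u|\le h$ this is Taylor's formula. For $|u|>h$ it holds for each term of $\mathcal Rf$ separately, because $g$ is monotone. It remains to apply (B1) with $s=h$.
\end{proof}

The next lemma is a weighted Berry--Esseen bound for the killed martingale. It is stated for $h=1$ and will be used after scaling.

\begin{lemma}\label{lemBE}
Assume (B1) and (B3), and take $h=1$, so that $A=\int_0^1\omega$. If $A+\delta\le c_2$, then
\[
|\PP(X_n>z,S_n)-\Ph(z)|\le c\,(A+\delta)\,e^{-3z^+}\qquad\text{for all }z\in\mathbf R.
\]
Almost surely, the same holds for all $z$ conditionally on $\FF_0$.
\end{lemma}

\begin{proof}
The conditional form follows by applying the unconditional one to $\PP(\cdot\,|E)$, $E\in\FF_0$, for rational $z$. Put $p(z)=e^{-3z^+}$, so that $p(z-u)\le e^{3u^+}p(z)$, and let
\[
D=\sup_z|\PP(X_n>z,S_n)-\Ph(z)|/p(z).
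\]
This is finite, because $X_n\le n$ on $S_n$. Let $a=M(A+\delta)$, where the absolute constant $M\ge3$ is chosen at the end. We take $c_2$ so small that $a$ is as small as we need. Note that $\sigma_k\le a$ by Lemma \ref{lemel}. Set $T=1+\delta^2+a^2$.

\emph{Step 1: concentration.} Let $0<s\le2$, and let $\tau$ be a stopping time with $V_n-V_\tau\le s^2$. Given $\FF_\tau$, the event $|X_n-X_\tau|>2s$ has probability at most $\frac14$. A jump above $1$ after time $\tau$ has probability at most $2\omega(1)\le\frac14$. So for any interval $I$, the probability $\PP(X_\tau\in I,S_\tau)$ is at most $2\PP(X_n\in I+[-2s,2s],S_n)$. Hence
\begin{equation}\label{conc}
\PP(y\le X_\tau\le y+s,S_\tau)\le c(s+D)p(y),\qquad\PP(X_\tau\ge y,S_\tau)\le c(1+D)p(y).
\end{equation}

\emph{Step 2: smoothing.} Let $f^z=\one_{(z,\infty)}$ and $r=T-V_n\in[a^2,3a^2]$, and put
\[
D'=\sup_z|\EE[f^z_r(X_n);S_n]-\Ph(z)|/p(z).
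\]
For $L\ge1$ and $\beta(y)=\Ph((L+|y-z|/a)/2)$ we have
\[
f_r^{z+La}-\beta\le f^z\le f_r^{z-La}+\beta .
\]
By (\ref{conc}) with $\tau=n$ and $s=a$,
\[
\EE[\beta(X_n);S_n]\le c(a+D)p(z)\sum_{j\ge0}e^{3j}\Ph\Big(\frac{L+j}2\Big)\le\tfrac14(a+D)p(z),
\]
provided $L$ is a large absolute constant. We may assume $La\le1$. It follows that $D\le cD'+ca+D/4$, and so
\begin{equation}\label{DD}
D\le c(D'+a).
\end{equation}

\emph{Step 3: one replacement.} Let $a\le s\le2$, $f=f^z_{s^2}$ and $d=z-y$, and put
\[
\psi_s(d)=\frac{e^{-4d^+}}{1+d^2/s^2}.
\]
We claim that
\begin{equation}\label{one}
|\Delta_kf(y)|\le c\,\sigma_k^2\big(\omega(s)s^{-2}\psi_s(d)+\omega(1)e^{-4d^+}\big).
\end{equation}
Gaussian decay gives $|f_t^{(j)}(y+u)|\le cs^{-j}\psi_s(d)$ for $1\le j\le4$, $t\le s^2$ and $|u|\le s+|d|/2$. Thus, by Lemma \ref{lemel},
\[
|\mathcal Gf(y,\sigma_k^2)|\le c\sigma_k^4s^{-4}\psi_s(d)\le c\sigma_k^2\omega(s)s^{-2}\psi_s(d).
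\]
Next we show that for $u\le1$,
\begin{equation}\label{rem}
|\mathcal Rf(y,u)|\le c\,u^2s^{-2}\min\{1,|u|/s\}\,\psi_s(d).
\end{equation}
If $|u|\le s+|d|/2$, this is Taylor's formula. Otherwise the two derivative terms obey (\ref{rem}), and only $|f(y+u)-f(y)|$ has to be bounded. For $d\le2$ it is at most $1\le cu^2/(s^2+d^2)$. For $d>2$ it is at most $\Ph(d/(2s))\le c\psi_s(d)$. This proves (\ref{rem}).

For $u>1$, the derivative terms again obey (\ref{rem}), and the remaining term is $f(y)\le ce^{-4d^+}$. Since $\PP_{k-1}(\xi_k>1)\le\omega(1)\sigma_k^2$, condition (B1) now gives (\ref{one}).

\emph{Step 4: summation.} Apply (\ref{lind}) to $f^z$ with $\tau=n$. For $t\in[V_{k-1},V_k)$ put $s=\sqrt{T-t}$. Then $s^2/2\le T-V_k\le s^2$ and $V_n-V_{\tau_t}\le s^2$. By (\ref{clock}) and (\ref{one}), the right side of (\ref{lind}) is at most, in absolute value,
\[
c\int_0^{T-a^2}\EE\Big[\omega(s)s^{-2}\psi_s(z-X_{\tau_t})+\omega(1)e^{-4(z-X_{\tau_t})^+};\,S_{\tau_t}\Big]dt .
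\]
Cutting the line into intervals of length $s$ and using (\ref{conc}), we get
\[
\EE[\psi_s(z-X_{\tau_t});S_{\tau_t}]\le c(s+D)p(z),\qquad\EE[e^{-4(z-X_{\tau_t})^+};S_{\tau_t}]\le c(1+D)p(z).
\]
Also $|f^z_T(0)-\Ph(z)|\le ca\,p(z)$ and $\int_0^2\omega\le2A$. Therefore
\[
D'\le ca+c\int_a^2\omega(s)\Big(1+\frac Ds\Big)ds+c\,\omega(1)(1+D)\le ca+cD\Big(\frac1M+A\Big).
\]
Insert this in (\ref{DD}). Choosing first $M$ large and then $c_2$ small, we obtain $D\le ca$.
\end{proof}

We apply Lemma \ref{lemBE} to the last $h^2$ units of variance. What remains is a problem with a test function that is smooth at scale $h$.

\begin{lemma}\label{lemred}
Assume (B1), (B3) and $A+\lambda\delta\le c_3$. Let $T=1-h^2$, $\tau=\tau_T$, $f(y)=\Ph(\lambda(x-y))$ and $g(y)=F(\lambda(y-x))$. Let $\Sigma$ be the right side of (\ref{lind}) for these $f,T,\tau$. Then
\begin{gather}
|\PP(X_n>x,S_n)-\Ph(x)-\Sigma|\le c(A+\lambda\delta)e^{c\kappa'}\Ph(x),\label{red1}\\
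\EE\sum_{k\le\tau}\one_{S_{k-1}}\sigma_k^2\,g_{T-V_k}(X_{k-1})\le c\,e^{c\kappa'}\Ph(x).\label{red2}
\end{gather}
\end{lemma}

\begin{proof}
We have $V_n>T$ and $\sigma_k\le3hA$, so $0\le T-V_\tau\le9h^2A^2$. The martingale $\lambda(X_{(\tau+k)\wedge n}-X_\tau)$ has modulus $s\mapsto\omega(hs)$, whose integral over $(0,1)$ is $A$. It satisfies (B3) with $\lambda\delta+3A$ in place of $\delta$. Lemma \ref{lemBE}, applied given $\FF_\tau$ at $z=\lambda(x-X_\tau)$, yields
\[
|\PP(X_n>x,S_n|\FF_\tau)-f(X_\tau)\one_{S_\tau}|\le c(A+\lambda\delta)g(X_\tau)\one_{S_\tau}.
\]
The pair $(f,g)$ satisfies the hypotheses of Lemma \ref{lemsm} with an absolute $M$. Hence $|f_{T-V_\tau}-f|\le cA^2g$. Since $f_T(0)=\Ph(x)$, (\ref{red1}) follows from (\ref{lind}), (\ref{cv2}) and (\ref{cv3}). By (\ref{clock}) and the monotonicity of $g_r$ in $r$, the left side of (\ref{red2}) is at most $\int_0^T\EE[g_{T-V_{\tau_t}}(X_{\tau_t});S_{\tau_t}]\,dt$. Apply (\ref{cv2}) and (\ref{cv3}) once more.
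\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s5}

\subsection{The upper bound}

In this subsection $\kappa'$ denotes either $\kappa$ or $B+\nub(h)$. In both cases (\ref{kap}) holds and $\nub(h)\le\kappa'$.

\begin{proposition}\label{pr1}
For all $x\ge0$, $\ \PP(X_n>x,S_n)\le\Ph(x)\exp\{c(A+\kappa'+\lambda\delta+\lambda^2\delta^2)\}$.
\end{proposition}

\begin{proof}
Let $g(y)=F(\lambda(y-x))$, so that $g\ge\one_{(x,\infty)}$. By (\ref{cv2}) and (\ref{cv3}) with $t=1+\delta^2$,
\[
\PP(X_n>x,S_n)\le c\,e^{c\kappa'+\lambda^2\delta^2}\Ph(x).
\]
This is enough if $A+\lambda\delta>c_3$. Otherwise Lemma \ref{lemred} applies, and it suffices to show that
\begin{equation}\label{Sig}
\Sigma\le c(\kappa'+\omega(h))e^{c\kappa'}\Ph(x).
\end{equation}
Fix $k\le\tau$ and put $s_k^2=1-V_k\ge h^2$. Let $\phi=f_{T-V_k}$, that is, $\phi(y)=\Ph((x-y)/s_k)$. We may assume that $c_3$ is small enough to give $\sigma_k^2\le h^2/3$.

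Suppose first that $y\le x-2s_k$. Then $\phi'''\ge0$ on $(-\infty,y]$, so $\mathcal R\phi(y,u)\le0$ for $u\le0$. The same holds for $u>h$, because $\phi,\phi',\phi''$ are nonnegative at $y$. For $0<u\le h$ we have $\mathcal R\phi(y,u)\le c(\lambda u)^3g_{T-V_k}(y)$. Finally, $(x-y)^2\ge3(s_k^2+t)$ for $t\le\sigma_k^2$. So $\phi_t^{(4)}(y)\ge0$ for such $t$, and $\mathcal G\phi(y,\sigma_k^2)\ge0$.

For arbitrary $y$, killing only decreases $\mathcal R\phi$, and $|\phi^{(j)}|\le cs_k^{-j}$. Hence (B1) and Lemma \ref{lemel} give $\Delta_k\phi(y)\le c\sigma_k^2\omega(s_k)s_k^{-2}$. Together, the two cases show that
\[
\Delta_k\phi(y)\le c\,\sigma_k^2\Big(\kappa'g_{T-V_k}(y)+\omega(h)s_k^{-2}\one_{\{y>x-2s_k\}}\Big).
\]
The first term is summed by (\ref{red2}). For the second, use (\ref{clock}) with $s=\sqrt{1-t}$, noting that $s^2/2\le s_k^2\le s^2$. By (\ref{cv2}) and (\ref{cv3}), its contribution is at most
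\begin{align*}
c\,\omega(h)\int_0^Ts^{-2}\,\EE[g(X_{\tau_t}+2s);S_{\tau_t}]\,dt
&\le c\,\omega(h)e^{c\kappa'}\Ph(x)\int_h^1e^{2\lambda s-\lambda^2s^2/4}\,\frac{ds}s\\
&\le c\,\omega(h)e^{c\kappa'}\Ph(x).
\end{align*}
This proves (\ref{Sig}).
\end{proof}

\begin{proposition}\label{pr2}
For all $x\ge0$, $\ \PP(X_n>x,S_n^c)\le c\,\Ph(x)\,e^{c\kappa'+\lambda^2\delta^2}\big(e^{2\kappa'}H^2-1\big)$.
\end{proposition}

\begin{proof}
Define
\[
G(r,y)=e^{c_1\kappa'r}\min\Big\{1,\ \inf_{1\le\theta\le\lambda}\EE F\big(\theta(y+\sqrt r\NN-x)\big)\Big\}.
\]
By Lemma \ref{lemcv}, $G$ is nondecreasing in both variables, $G(r,y)\ge1$ for $y\ge x$, and
\begin{equation}\label{G1}
\EE_{k-1}[G(r,y+\xi_k);\xi_k\le h]\le G(r+\sigma_k^2,y).
\end{equation}
Let $T=1+\delta^2$. For $0\le z\le x$ choose $\theta=1+x-z$ and use (\ref{cv3}); for $z>x$ bound the minimum by $1$. This gives
\begin{equation}\label{G2}
G(T,z)\le c\,e^{c\kappa'+\lambda^2\delta^2}\Ph(x-z),\qquad z\ge0.
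\end{equation}
Put $\pi_r=\sum_{j\ge0}r^j\nu_h^{*j}/j!$ and $U(r,y)=\int G(r,y+z)\,\pi_r(dz)$. We claim that
\[
M_k=U(T-V_k,X_k)-G(T-V_k,X_k)\one_{S_k}
\]
is a supermartingale. Write $r=T-V_k$ and $y=X_{k-1}$. Since $U(r,\cdot)$ is nonnegative and nondecreasing, (B2) gives
\[
\EE_{k-1}[U(r,y+\xi_k);\xi_k>h]\le\sigma_k^2\int U(r,y+z)\,\nu_h(dz).
\]
On $\{\xi_k\le h\}$ we integrate (\ref{G1}) against the nonnegative measure $\pi_r-\one_{S_{k-1}}\mathsf e_0$. Adding the two parts,
\[
\EE_{k-1}M_k\le\int G(r+\sigma_k^2,y+z)\,\big(\pi_r+\sigma_k^2\,\nu_h*\pi_r-\one_{S_{k-1}}\mathsf e_0\big)(dz).
\]
Comparison of coefficients shows that $\pi_r+\sigma_k^2\nu_h*\pi_r\le\pi_{r+\sigma_k^2}$, and the claim follows.

Now $M_n\ge0$, and $M_n\ge1$ on $\{X_n>x\}\cap S_n^c$. So the probability in question is at most $M_0=\int G(T,z)(\pi_T-\mathsf e_0)(dz)$. Let $J'$ be an independent copy of $J$. By (\ref{sub}),
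\[
\int w\,d\pi_T\le\int w\,d\pi_2=e^{2\nub(h)}\,\EE w(J+J')\le e^{2\kappa'}H^2 .
\]
Together with (\ref{G2}), this proves the proposition.
\end{proof}

Let $R$ be $R_+$ with $\kappa'$ in place of $\kappa$. Adding the two propositions gives
\[
\PP(X_n>x)\le\Ph(x)e^{cR}\big(1+c(e^{2R}-1)\big)\le\Ph(x)e^{3cR}
\]
for some $c\ge1$. This proves part [i].

\subsection{The lower bound}

Here we take $\kappa'=B$, so (B2) is not used. Suppose first that $B+\lambda\delta\le c_4$, where $c_4$ is small. Then $A$ is small too, by (\ref{easy}). Lemma \ref{lemsm} and (\ref{red2}) give $|\Sigma|\le cB\Ph(x)$. By (\ref{red1}),
\[
\PP(X_n>x)\ge\Ph(x)\big(1-c(A+B+\lambda\delta)\big),
\]
which implies (\ref{low}). When $B+\lambda\delta>c_4$, inequality (\ref{low}) follows from the next proposition.

\begin{proposition}\label{pr3}
If $\omega(h)\le c_0$, then $\PP(X_n>x)\ge\Ph(x)\exp\{-c(1+B+\lambda\delta+\lambda^2\delta^2)\}$.
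\end{proposition}

\begin{proof}
Let $T=1-\delta^2$, $\tau=\tau_T$ and $x'=x+2\delta+2h\le3\lambda$. Then $0\le T-V_\tau\le9h^2\omega(h)^2\le h^2$ and $V_n-V_\tau\le2\delta^2+h^2$. By Chebyshev's inequality,
\begin{equation}\label{half}
\PP(X_n>x)\ge\tfrac12\PP(X_\tau>x').
\end{equation}
Let $\ell(y)=(1+e^{-14\lambda y})^{-1}$. Lemma \ref{lemsm} applies with $f=g=\ell$. Since $B\sigma_k^2\le9\omega(h)^3$ is small, it gives
\[
\EE_{k-1}[\ell_r(y+\xi_k);\xi_k\le h]=\ell_{r+\sigma_k^2}(y)\,e^{O(B\sigma_k^2)},\qquad \ell_{T-V_\tau}=\ell\,e^{O(B)},
\]
with absolute implied constants. Iterating up to time $\tau$, we find that for all real $a$,
\begin{equation}\label{mult}
e^{-c_5B}\ell_T(-a)\le\EE[\ell(X_\tau-a);S_\tau]\le e^{c_5B}\ell_T(-a).
\end{equation}
Define $b$ by $7b=2c_5B+\ln16$. If $c_0$ is small, then $bh\le\lambda$. Put $q=\Ph(x'/\sqrt T)$. By (\ref{haz}), the hazard rate of $\sqrt T\NN$ is at most $7\lambda$ on $(-\infty,4\lambda]$. Consequently,
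\[
\ell_T(-x'-bh)\ge\tfrac12e^{-7b}q,\qquad
\ell_T(-x')\le\int_0^\infty14\lambda e^{-14\lambda t}\,\Ph\Big(\frac{x'-t}{\sqrt T}\Big)dt\le2q .
\]
For every $y$ we have $\one_{\{y>x'\}}\ge\ell(y-x'-bh)-2e^{-14b}\ell(y-x')$. So (\ref{mult}) yields
\[
\PP(X_\tau>x')\ge q\big(\tfrac12e^{-c_5B-7b}-4e^{c_5B-14b}\big)=\tfrac14\,q\,e^{-c_5B-7b}.
\]
Finally, $q\ge\Ph(x)\exp\{-c(1+\lambda\delta+\lambda^2\delta^2)\}$ by (\ref{haz}). Combine this with (\ref{half}).
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s6}

The upper estimates follow from Theorem \ref{th1}, since $\lambda^2\le R_-/c_0$ when $\omega(h)>c_0$. As $R_-\le3\lambda^2$, it remains to exhibit, for each term of $R_\pm$, a martingale whose error has the right sign and at least that order.

We describe the examples in continuous time. Call a finite, compactly supported measure $\mu$ on $\mathbf R\setminus\{0\}$ \emph{allowed} if
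\[
\int z^2\min\{1,|z|/s\}\,\mu(dz)\le\tfrac12\omega(s)\quad(s>0),\qquad\mu((z,\infty))\le\nub(z)\quad(z\ge\eps).
\]
Then $v=\int z^2d\mu\le\frac12$. The \emph{$\mu$-process} is the L\'evy martingale with L\'evy measure $\mu$ and Brownian variance $1-v$ per unit time.

The $\mu$-process is the limit in law of the following random walk with time step $\eta^2\to0$. With probability $\eta^2\mu(\mathbf R)$, a step is drawn from $\mu/\mu(\mathbf R)$. Otherwise it is $\pm a_\eta-b_\eta$ with equal probabilities, where $a_\eta,b_\eta$ make the mean $0$ and the variance $\eta^2$. For small $\eta$ we have $|a_\eta|+|b_\eta|\le2\eta$. The left side of (B1) is then at most
\begin{equation}\label{disc}
\eta^2\Big(\int z^2\min\{1,|z|/s\}\,\mu(dz)+\frac{2\eta}s\Big).
\end{equation}
Below $\eps$, conditions (B1) and (B2) are void, and $\omega(s)\ge\eps/s$ for $s\ge\eps$. So these steps satisfy (B1) and (B2) for small $\eta$.

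Each example consists of finitely many time blocks. In each block we run a $\mu$-process or stand still, according to whether the starting position lies in a given interval. The positions at the ends of the blocks have densities. Hence the tail probability of each example is a limit of tail probabilities of members of $\mathcal M$. We write $P$ for its value at $x$.

Let $\Pi_\theta$ be a compensated compound Poisson variable with L\'evy measure $\theta\mu$, and put $q_\theta(y)=\PP(\sqrt{m-\theta v}\,\NN+\Pi_\theta>y)$ for a constant $m>\theta v$. Differentiation in $\theta$ and Taylor's formula give
\begin{align}
\partial_\theta q_\theta(y)&=\int\Big(q_\theta(y-z)-q_\theta(y)+zq_\theta'(y)-\tfrac12z^2q_\theta''(y)\Big)\mu(dz)\notag\\
&=-\frac12\int z^3\int_0^1(1-t)^2q_\theta'''(y-tz)\,dt\,\mu(dz).\label{interp}
\end{align}

\subsection{The term $A$}\label{s61}

In (\ref{interp}) take $m=4$ and $\mu=\mathsf e_{-1}$. Then $q_0'''(y)=\frac18(1-y^2/4)\varphi(y/2)$, which is positive on $[-1,1]$ and negative on $[3,5]$. Put $W_+=[-1,0]$ and $W_-=[3,4]$. By continuity, for all small $\theta$,
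\begin{equation}\label{sign}
\pm(q_\theta-q_0)\ge c\,\theta\quad\text{on }W_\pm .
\end{equation}
Fix one of the two signs. Let $s_j=2^{-j}h$, and let $j_0\ge3$ be the largest $j$ with $s_j\ge hA/32$. Put $\theta_j=\beta\omega(s_j)$, where $\beta$ is a small absolute constant. The measure $\mu_j=\theta_j(3s_j^2)^{-1}\mathsf e_{-s_j}$ is allowed, because $\omega(s_j)\min\{1,s_j/s\}\le\omega(s)$.

Run a Brownian motion until time $1-s_1^2$, and call its position $Z$. For $2\le j\le j_0$, block $j$ is the time interval $[1-s_{j-1}^2,1-s_j^2]$, of length $3s_j^2$. Let $x-s_jt_j$ be the position at the start of this block. During the block, run the $\mu_j$-process if $t_j\in W_\pm$, and a Brownian motion otherwise. After block $j_0$, run a Brownian motion until time $1$. Replacing the blocks by Brownian ones, one at a time from the last, we obtain
\begin{equation}\label{tele}
P-\Ph(x)=\sum_{j=2}^{j_0}\EE\big[(q_{\theta_j}-q_0)(t_j);\,t_j\in W_\pm\big].
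\end{equation}

Let $3\le j\le j_0$. We have $\PP(|Z-x|\le h)\ge c\varphi(x)/\lambda\ge c\Ph(x)$. Given $Z$, the displacement over the blocks $2,\dots,j-1$ has a deterministic conditional variance, lying in $[3h^2/16,h^2/4]$. We apply Lemma \ref{lemBE} to its normalized discrete approximations, using (\ref{disc}). In the limit, its Kolmogorov distance from the normal law with the same variance is at most $c\beta A$.

The event $t_j\in W_\pm$ requires the position to lie in an interval of length $s_j$ within distance $h$ of $x$. On $\{|Z-x|\le h\}$ its conditional probability is therefore at least $c'\lambda s_j-c\beta A$, with $c'>0$ absolute. This is at least $c'\lambda s_j/2$ if $\beta$ is small, because $\lambda s_j\ge A/32$. By (\ref{sign}) and (\ref{tele}),
\[
\pm\Big(\frac P{\Ph(x)}-1\Big)\ge c\lambda\sum_{j=3}^{j_0}s_j\omega(s_j)\ge c\lambda\int_{hA/16}^{h/4}\omega\ge c\Big(\frac A4-\frac A{16}\Big).
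\]
As $A\le1$, we conclude that $\pm\ln(P/\Ph(x))\ge cA$.

\subsection{The terms $B$ and $\kappa$}\label{s62}

First we record a consequence of (C). If $h<\eps$, then $\kappa=3\lambda^2=3B$. If $h\ge\eps$, the interval $(0,\eps)$ contributes $2\lambda^3\eps\le2B$ to $\kappa$. The half-line $[\eps,\infty)$ then contributes at most $KB$, and at least $\lambda^3\eps$, since it has mass $\eps^{-2}$. In all cases
\begin{equation}\label{kB}
\kappa\le3KB .
\end{equation}
Let $x_0$ be a large absolute constant. For $x\le x_0$ we have $B\le cA$ and $\ln H\le c\kappa$, so Section \ref{s61} already covers $B$, $\kappa$ and $\ln H$. From now on $x\ge x_0$.

\begin{lemma}\label{lemlevy}
Let $\mu$ be a finite measure carried by $(0,h]$ or by $[-h,0)$, with $v\le v_0:=1/(32e^4)$. Take $m=1$. Then $\ln(q_1(x)/\Ph(x))$ has the sign of the jumps, and its absolute value is at least $c\lambda^3\int|z|^3d\mu$.
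\end{lemma}

\begin{proof}
Let $\theta\in[0,1]$ and $\varsigma^2=1-\theta v$. We have $\EE e^{\pm4\lambda\Pi_\theta}\le\exp\{8e^4\lambda^2v\}\le e^{\lambda^2/4}$. So for large $x$,
\[
\PP(|\Pi_\theta|>x/2)\le e^{-3\lambda^2/2},\qquad q_\theta(x)\ge\tfrac12\Ph(\lambda/\varsigma)\ge e^{-\lambda^2}.
\]
With $Z_y=(y-\Pi_\theta)/\varsigma$ we have $q_\theta(y)=\EE\Ph(Z_y)$ and $-q_\theta'''(y)=\varsigma^{-3}\EE[(Z_y^2-1)\varphi(Z_y)]$. Let $|y-x|\le h$. On $\{|\Pi_\theta|\le x/2\}$ we have $Z_y\in[\lambda/4,2\lambda]$ and $|Z_y-Z_x|\le2h$. On this event, therefore, $(Z_y^2-1)\varphi(Z_y)\ge c\lambda^3\Ph(Z_x)$. The complementary event is negligible by the preceding display. Hence $-q_\theta'''(y)\ge c\lambda^3q_\theta(x)$. Insert this in (\ref{interp}) and integrate $\partial_\theta\ln q_\theta(x)$ over $[0,1]$.
\end{proof}

We run the $\mu$-process up to time $1$, for the following allowed measures.
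\begin{itemize}
\item The measure $\mu=v_0B\,\mathsf e_{-h}$ gives $\ln(P/\Ph(x))\le-cB$.
\item If $h\ge\eps$, let $\mu$ be the image of $(v_0/K)\nu|_{[\eps,\infty)}$ under $z\mapsto\min\{z,h\}$. Then $\lambda^3\int z^3d\mu\ge v_0\kappa/(3K)$, so $\ln(P/\Ph(x))\ge c\kappa/K$.
\item If $h<\eps$, the measure $\mu=v_0\lambda^2\mathsf e_h$ gives $\ln(P/\Ph(x))\ge c\lambda^2$. This covers both $\kappa=3\lambda^2$ and $\ln H\le-\ln\Ph(x)\le c\lambda^2$.
\end{itemize}

\subsection{The term $\ln H$}\label{s63}

We may assume that $h\ge\eps$ and $x\ge x_0$. Let $L=512$ and $N=\lceil LK\rceil$. Fix an absolute constant $M\ge2$ such that $\ln(Lt)\le t/8$ for $t\ge M/2$, and assume $x_0\ge M$. Let $\mu$ be the image of $N^{-1}\nu|_{(Mh,\infty)}$ under $z\mapsto\min\{z,x\}$. By (C), $\mu$ is allowed and $v\le1/L$. Let $J'$ be compound Poisson with L\'evy measure $\mu$, and put $H'=\EE w(J')$.

We first compare $H$ with $H'$. Write $J=J_0+J_1+\dots+J_N$ with independent terms. Here $J_0$ collects the jumps in $(h,Mh]$, and each other term has L\'evy measure $N^{-1}\nu|_{(Mh,\infty)}$. By (\ref{sub}), $\ln\EE w(J_0)\le e^M\kappa$. We may obtain $J'$ from $J_1$ by truncating the jumps at $x$. If $J'\ne J_1$, then $w(J')\ge w(x)\ge2$ and $w(J_1)\le2w(J')$. So in every case $w(J_1)-1\le3(w(J')-1)$, and $\EE w(J_1)\le H'^3$. By (\ref{sub}) again,
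\begin{equation}\label{H1}
\ln H\le e^M\kappa+3N\ln H'.
\end{equation}

Next we bound $H'$ from below. By (\ref{sub}), $w(J')\ge w(J'/2)\ge\exp\{xJ'/2-J'^2/8\}$. Let $\mathbf Q$ be the law under which the jumps have intensity $Lxz\,\mu(dz)$. On the support of $\mu$ we have $xz\ge M/2$. So the relative entropy of $\mathbf Q$ is at most
\[
\int Lxz\ln(Lxz)\,\mu(dz)\le Lx^2v/8 .
\]
Under $\mathbf Q$, the mean of $J'$ is $n_1=Lxv\le x$, and its second moment is at most $n_1^2+xn_1\le2xn_1$. Jensen's inequality gives
\begin{equation}\label{H2}
\ln H'\ge\tfrac14xn_1-\tfrac18Lx^2v=64x^2v\ge16\lambda^2v .
\end{equation}

Finally, run the $\mu$-process up to time $1$. Its compensator is $b=\int z\,d\mu\le\lambda v$. For $u\le x$ we have $(u+b)/\sqrt{1-v}\le u+3\lambda v$. By (\ref{haz}),
\[
P=\EE\Ph\Big(\frac{x-J'+b}{\sqrt{1-v}}\Big)\ge e^{-8\lambda^2v}H'\,\Ph(x).
\]
With (\ref{H1}) and (\ref{H2}), this gives $\ln(P/\Ph(x))\ge\frac12\ln H'\ge(\ln H-e^M\kappa)/(6N)$. The supremum in (\ref{optup}) is already known to be at least $c\kappa/K$. It is therefore at least $c_K^{-1}\ln H$.

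\subsection{The terms in $\delta$}\label{s64}

Run a Brownian motion until time $1$. Continue it for a time $\delta^2$ if and only if its position is at most $x$. Then
\[
P-\Ph(x)\ge\PP(x-\delta<\NN\le x)\,\Ph(1)\ge c\lambda\delta\,\Ph(x).
\]
If instead we continue exactly when the position exceeds $x$, then
\[
\Ph(x)-P\ge\PP(x<\NN\le x+\delta)\,\Ph(1)\ge c\min\{1,\lambda\delta\}\Ph(x).
\]
Lastly, a Brownian motion run until time $1\pm\delta^2$ gives $\pm\ln(P/\Ph(x))\ge cx^2\delta^2$, by (\ref{haz}). Since $\min\{1,\lambda\delta\}+x^2\delta^2\ge c(\lambda\delta+\lambda^2\delta^2)$, the proof of Theorem \ref{th2} is complete. \qed

\section{Proofs of the corollaries}\label{s7}

\begin{proof}[Proof of Corollary \ref{corcrit}]
By Theorem \ref{th2}, uniform convergence is equivalent to $R_++R_-\to0$. If $B\to0$, then $A\to0$ and $\kappa\to0$, by (\ref{easy}) and (\ref{kB}). With $W=\int w\,d\nu_h$ we have $e^{-\kappa}(1+W)\le H\le e^W$. So in that case $\ln H\to0$ if and only if $W\to0$.
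\end{proof}

We shall use the following consequence of (\ref{easy}):
\begin{equation}\label{Lam}
\kappa+\ln H\le\lambda^3\int z^3w(z)\,\nu(dz).
\end{equation}

\begin{proof}[Proof of Corollary \ref{corsak}]
Since $\min\{1,t\}\le t^\rho$, condition (B1) holds with $\omega(s)=\min\{1,(\eps/s)^\rho\}$. Then $A\le c_\rho r_\rho(\lambda\eps)$ and $B\le\lambda^{2+\rho}\eps^\rho$. Part [ii] follows, with $\alpha_\rho=\min\{\frac12,c_0^{1/\rho}\}$. Under (\ref{sak}), Markov's inequality gives (B2) with $\nub(z)=z^{-2}\min\{1,e^{1-z/\eps}\}$. As $w(z)\le e^{\lambda z}\le e^{z/(2\eps)}$, the right side of (\ref{Lam}) is at most $c\lambda^3\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlin}]
Take $\omega(s)=\min\{1,L(\eps/s)^\rho\}$. Take $\nub(z)=Lz^{-2}$ for $z<\eps$, and $\nub(z)=L\eps^{-2}e^{-(z/\eps)^\gamma}$ for $z\ge\eps$. A direct computation shows that
\[
x_\gamma\eps^{-\gamma/(2-\gamma)}=\inf_{z>0}\big(z/2+z^{\gamma-1}\eps^{-\gamma}\big).
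\]
So in the stated range, $xz-z^2/2\le\theta(z/\eps)^\gamma$ for all $z\ge0$. By (\ref{haz}), $w(z)\le c(1+z)e^{xz-z^2/2}$ for $0\le z\le x$, and $w(z)\le2w(x)$ for $z>x$. Hence $w(z)\le c(1+z)e^{\theta(z/\eps)^\gamma}$ for all $z\ge0$. The right side of (\ref{Lam}) is then at most $c_{\gamma,\theta,L}\lambda^3\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpol}]
H\"older's inequality gives $\EE_{i-1}|\xi_i|^{2+\rho}\le\eps^\rho\sigma_i^2$, so the lower bound is Corollary \ref{corsak}[ii]. For the upper bound take $\nub(z)=\eps^{p-2}z^{-p}$, and use (\ref{up}) with $B+\nub(h)$ in place of $\kappa$. By (\ref{easy}),
\[
\nub(h)+\ln H\le\int w\,d\nu_h\le\nub(h)w(\lambda/2)+\frac{\nub(\lambda/2)}{\Ph(x)}\le\frac{c_p\,\eps^{p-2}}{\lambda^p\,\Ph(x)},
\]
where we used $\lambda^{2p}\,\Ph((x-1)/2)\le c_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corvar}]
[i] We use the standard device of stopping and completing the martingale. Let $\tau$ be the largest $k\le n$ such that $V_k\le1+\delta^2$ and (B1), (B2) hold for all $i\le k$. These conditions are predictable, so $\tau$ is a stopping time. Keep the steps up to $\tau$. Then add symmetric two-point steps, of predictable size at most $\eta$, until the conditional variance equals $\max\{V_\tau,1-\delta^2\}$.

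The new martingale has terminal value $X_n$ outside the exceptional event. It satisfies (B1)--(B3) with modulus $\max\{\omega(s),\min\{1,\eta/s\}\}$ and tail $\nub(z)+z^{-2}\one_{\{z<\eta\}}$. Apply Theorem \ref{th1} to it and let $\eta\to0$.

[ii] Apply [i] with $\omega$ and $\nu$ as in the proof of Corollary \ref{corsak} and with $\delta=Md$, where $M\ge1$. This is admissible if $\alpha\le1/(2M)$, and it gives $q\le L\zeta\exp\{-M^{2\beta}\lambda^2\}$. Since $R_-\le3\lambda^2$, we can choose $M$, depending only on $\beta$ and $L$, such that $q\le\zeta\,\Ph(x)e^{-cR_-}$. It remains to note that $\zeta\le d^2\le\min\{\frac12,\lambda d\}$.
\end{proof}

\end{document}
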